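\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{consthm}{Theorem (Constantine)}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title{Thin Triangles and Hyperbolic Rank Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every geodesic in a compact, rank 1, nonpositively curved manifold carries a parallel field making curvature $-a^2$ with it. A theorem of Constantine states that the curvature is constant if the dimension is odd, or if $-\Lambda^2<K<-\lambda^2$ with $\lambda/\Lambda>.93$. We give a short proof, using no results on frame flows, of the following parts of this theorem: the whole even dimensional case, with $.93$ lowered to $\sqrt{2/5}\approx .633$; the whole three dimensional case; and the odd dimensional case when the geodesics of higher rank do not fill an open subset of the manifold. The last condition is automatic in negative curvature, but it is an extra hypothesis, so in odd dimensions $n\geq5$ we fall short of the full statement.
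\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Rank rigidity theorems recognize locally symmetric spaces from a field of prescribed curvature along each geodesic. They are due to Ballmann \cite{Ba85} and Burns--Spatzier \cite{BS} for curvature $0$, to Hamenst\"adt \cite{Ha} for curvature $-1$, and to Shankar--Spatzier--Wilking \cite{SSW} for curvature $1$. In each of these the prescribed value is an upper curvature bound. Connell, Nguyen and Spatzier \cite{CNS} treat the lower bound $-1$ under quarter pinching. The main theorem of \cite{Co}, whose negatively curved case appeared in \cite{Co06}, does not require the value to be extremal.

Fix $a\geq0$. Call a parallel unit normal field $w(t)$ along a geodesic $\gamma$ \emph{distinguished} if $K(w(t),\dot\gamma(t))=-a^2$ for all $t$.

\begin{consthm}
Let $M^n$ be compact, nonpositively curved and of rank 1, with a distinguished field along every geodesic. If $n$ is odd, or if $n$ is even and $-\Lambda^2<K<-\lambda^2$ with $\lambda/\Lambda>.93$, then $K\equiv-a^2$.
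\end{consthm}

Call a point of $M$ \emph{regular} if every geodesic through it has rank 1. We prove the following.

\begin{mainthm}
Let $M^n$ be compact and nonpositively curved, with a distinguished field along every geodesic. Then $K\equiv-a^2$ in each of these cases:
\begin{enumerate}
\item[(a)] $-\Lambda^2\leq K\leq-\lambda^2$ with $\lambda^2/\Lambda^2>2/5$;
\item[(b)] $n$ is odd and the regular points are dense in $M$;
\item[(c)] $n=3$ and $M$ has rank 1.
\end{enumerate}
\end{mainthm}

This contains Constantine's theorem in all even dimensions, in dimension 3, and whenever the curvature is negative on a dense set of points. Case (b) allows flats of any dimension less than $n$. \emph{It does not contain the whole theorem}: we have no proof when $n\geq5$ is odd and the geodesics of higher rank fill an open set. Section \ref{sec:conclusion} discusses that case.

The proof in \cite{Co} extends Brin's transitivity group \cite{Br} to rank 1 by means of Knieper's measure, Pesin theory and limits of holonomies around ideal polygons. In even dimensions it rests on the long estimates of Brin and Karcher \cite{BK}. These can now be replaced by the frame flow ergodicity theorem of Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{CLMS}, or by the preprint of Zhang and Zhang \cite{ZZ}, which reaches strict quarter pinching. Both use Pestov identities and the theory of structure groups over spheres. The interest of case (a) is therefore its proof rather than its constant.

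We argue as follows. Along a dense geodesic, the Jacobi operators shifted by $a^2$ span a space of symmetric matrices. It suffices to show that the stabilizer $H$ of this space is transitive on the sphere (Section \ref{sec:background}). The span is automatically smooth on an open subset of the unit tangent bundle. We can therefore compare its values at nearby vectors using one finite triangle (Section \ref{sec:triangles}), and no holonomy at infinity has to be constructed. Transitivity is proved in Section \ref{sec:trans}. In odd dimensions we use the topological argument of Brin and Gromov \cite{BG}. Under pinching we show that every line is the fixed space of an element of $H$.

%%%%%%%%%%%%%%%%%%%%%%

\section{Notation and background}\label{sec:background}

\subsection{Notation}

\begin{itemize}
\item $M$ is a smooth, closed, connected, rank 1 manifold with $K\leq0$, as it is in all three cases of Theorem 1, and $\tilde M$ is its universal cover. The theorem is trivial for surfaces, so we take $n\geq3$. Objects on $M$ are lifted to $\tilde M$ without comment.
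\item $S_p$ is the unit sphere in $T_pM$, and $g_t$ is the geodesic flow on $T^1M$.
\item $\gamma_v$ is the geodesic with initial vector $v$, and $P_t$ is parallel transport along it from time $0$ to time $t$.
\item $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$.
\item A dot denotes the action on tensors of an isometry, or of a skew endomorphism as a derivation.
\end{itemize}

The vectors of higher rank form a compact set, so the regular points form an open set.

\subsection{Background}

Besides the usual comparison theorems for triangles and Jacobi fields, we use three standard facts.

\begin{enumerate}
\item[(F1)] The geodesic flow of $M$ has a dense forward orbit \cite{Ba82}. If $K<0$ it is ergodic for Liouville measure (Anosov; see the appendix to \cite{Ba95}).

\item[(F2)] Let $U(v)\geq0$ be the Hessian of the Busemann function of $\gamma_v$ at the footpoint of $v$. It is continuous in $v$, and it is at most the Hessian there of $d(\cdot,\gamma_v(t))$ for every $t>0$. Normal solutions of $J'=-U(g_tv)J$ are Jacobi fields. If $v$ has rank 1, then $U(v)+U(-v)$ is positive definite on $v^\perp$. If $K\leq-\lambda^2$, then $U(v)\geq\lambda$ on $v^\perp$. See \cite{Eb,HI}.

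\item[(F3)] Parallel transport around the boundary of a piecewise smooth disc differs from the identity by at most a constant times the area of the disc. The constant depends only on a bound for $R$.
\end{enumerate}

\subsection{A reduction lemma}

For $v\in S_p$ define a symmetric endomorphism of $T_pM$ by
\[Q_vw=R(w,v)v+a^2(w-\langle w,v\rangle v),\]
and put
\[V(v)=\operatorname{span}\{P_t^{-1}Q_{g_tv}P_t:\ t\in\mathbb R\}\subset\operatorname{End}(T_pM).\]
Elements of $V(v)$ kill $v$, so they are also symmetric endomorphisms of $v^\perp$. Let $\Pi(v)$ be the orthogonal projection onto $V(v)$, regarded as a tensor at $p$. By construction,
\begin{equation}\label{eq:inv}
\Pi(-v)=\Pi(v),\qquad \Pi(g_tv)=P_t\cdot\Pi(v).
\end{equation}

Let $\mathcal O\subset T^1M$ be the set where $\dim V$ is largest. Generators that form a basis of $V(v)$ at some $v\in\mathcal O$ remain independent nearby, so they remain a basis. Hence $\mathcal O$ is open and invariant, and $\Pi$ is smooth on $\mathcal O$. (Obtaining smoothness on a set of extremal dimension is a device from \cite{BBE}; see also \cite{CNS}.)

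Fix any $v_0$ with dense forward orbit. It lies in $\mathcal O$. Call a pair $(v,\Pi')$ \emph{admissible} if it is the image of $(v_0,\Pi(v_0))$ under a linear isometry of tangent spaces. The admissible pairs form a compact set. By (\ref{eq:inv}) and continuity, $(v,\Pi(v))$ is therefore admissible for every $v\in\mathcal O$. Let
\[H=\{h\in O(v_0^\perp):\ hV(v_0)h^{-1}=V(v_0)\}.\]
This is a compact group containing $-I$. It plays the role of Brin's transitivity group.

\begin{lemma}\label{lem:reduction}
If $\gamma_{v_0}$ has a distinguished field and $H$ is transitive on the unit sphere of $v_0^\perp$, then $K\equiv-a^2$.
\end{lemma}

\begin{proof}
The set of unit vectors $w\in v_0^\perp$ with $\langle Aw,w\rangle=0$ for all $A\in V(v_0)$ is nonempty and $H$-invariant, so it is the whole sphere. Thus $V(v_0)=0$, and $Q$ vanishes along a dense orbit.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Thin triangles in rank 1 spaces}\label{sec:triangles}

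\subsection{Comparing nearby vectors}

The first lemma is a quantitative version of Ballmann's lemma on joining points near the ends of a rank 1 geodesic \cite{Ba82}.

\begin{lemma}\label{lem:corner}
Let $N\subset M$ be a compact set of regular points. There are $C,\epsilon_0>0$ with the following property. If $p\in\tilde M$ lies over $N$, the points $x,y$ are at distance at least $1$ from $p$, and $\angle_p(x,y)\geq\pi-\epsilon$ with $\epsilon\leq\epsilon_0$, then the segment $[x,y]$ passes within $C\epsilon$ of $p$.
\end{lemma}

\begin{proof}
Choose $\rho\in(0,1)$ so that the closed $\rho$-neighborhood $N'$ of $N$ consists of regular points. There is $c>0$ such that, for unit vectors $v,v'$ at a point of $N'$ with sum $z$,
\[|z|\leq c\quad\Longrightarrow\quad\langle(U(v)+U(v'))z,z\rangle\geq c|z|^2.\]
Otherwise, since $z\perp v-v'$, a limit would give $v'=-v$ and a unit vector $u\perp v$ with $\langle(U(v)+U(-v))u,u\rangle=0$, contrary to (F2).

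Let $L=d(x,\cdot)+d(y,\cdot)$. The field $z=-\nabla L$ is the sum of the unit vectors pointing to $x$ and $y$, and $|z(p)|\leq\epsilon$. Suppose $\epsilon<c\rho$ and follow the flow of $z$ from $p$. As long as we stay in $B_\rho(p)$, (F2) gives
\[\tfrac{d}{ds}|z|^2=-2\operatorname{Hess}L(z,z)\leq-2c|z|^2,\]
so the distance travelled is at most $\epsilon/c<\rho$. The flow line thus stays in the ball and converges to a zero of $z$, that is, to a point of $[x,y]$.
\end{proof}

Fix a compact neighborhood $D\subset\mathcal O$ of $v_0$. For $p\in\tilde M$ put
\[A_p(T)=\{v\in S_p:\ g_tv\in D\text{ for some }t\in[1,T]\}.\]

\begin{lemma}\label{lem:compare}
Let $p$ be regular. There are $C,\epsilon_0>0$, independent of $T$, such that
\[|\Pi(v)-\Pi(v')|\leq C\epsilon T\]
whenever $v,v'\in A_p(T)$ and $\angle(v,-v')\leq\epsilon\leq\epsilon_0$. If $K<0$, the bound improves to $C\epsilon$.
\end{lemma}

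\begin{proof}
Let $x$ and $y$ be the footpoints of $g_tv\in D$ and $g_{t'}v'\in D$, where $t,t'\in[1,T]$. The angles of the triangle $pxy$ sum to at most $\pi$, so those at $x$ and $y$ are at most $\epsilon$. By (\ref{eq:inv}), $\Pi$ defines a parallel tensor along each side. Since $\Pi$ is smooth near $D$, the two tensors meeting at $x$ differ by $O(\epsilon)$, and so do the two meeting at $y$. Transporting $\Pi(v)$ around the triangle therefore gives $\Pi(v')+O(\epsilon)$.

By (F3) it remains to fill the triangle with small area. Lemma \ref{lem:corner} gives $p'\in[x,y]$ with $d(p,p')=O(\epsilon)$. Use the geodesic cones over $[p,p']$ with vertices $x$ and $y$. The norm of a Jacobi field is convex, so each cone has area at most $(T+1)\,d(p,p')$. If $K\leq-\lambda^2$, a normal Jacobi field vanishing at the vertex has shrunk by a factor $e^{-\lambda s}$ at distance $s$ from the base. Each cone then has area at most $d(p,p')/\lambda$.
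\end{proof}

\subsection{A fine net of directions}

To use Lemma \ref{lem:compare} in nonpositive curvature we need the gaps in $A_p(T)$ to be $o(1/T)$. This is the only place where density of the regular points is needed.

\begin{lemma}\label{lem:net}
Suppose the regular points are dense. Let $p\in\tilde M$ and $0<r<1$. For all large $T$, every $v\in S_p$ is within angle $2r/T$ of $A_p(2T)$.
\end{lemma}

\begin{proof}
Choose a finite $r/3$-dense set $F\subset M$ of regular points, and a compact neighborhood $N$ of $F$ consisting of regular points. Take $C,\epsilon_0$ from Lemma \ref{lem:corner}. Choose $0<\epsilon\leq\min(\epsilon_0,r/(3C))$ and a neighborhood $D_0$ of $v_0$, both so small that turning a vector of $D_0$ through an angle at most $\epsilon$ leaves it in $D$.

The radial field $\nu=\nabla d(p,\cdot)$ has bounded covariant derivative outside $B_1(p)$. So there is $\delta>0$ with the following property. If $q\notin B_2(p)$ lies over $F$ and a unit vector $u$ is $\delta$-close to $\nu(q)$, then the footpoint $q'$ of $u$ lies over $N$, and
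\[d(q,q')\leq r/3,\qquad\angle(u,\nu(q'))\leq\epsilon.\]
Choose $t_0$ so that $\{g_sv_0:0\leq s\leq t_0-1\}$ is $\delta$-dense in $T^1M$ and $g_{t_0}v_0\in D_0$.

Now let $T\geq t_0+3$ and $v\in S_p$. Pick $q$ over $F$ within $r/3$ of $\gamma_v(T)$. Pick a lift $u$ of some $g_sv_0$, with $0\leq s\leq t_0-1$, that is $\delta$-close to $\nu(q)$. Let $q'$ be its footpoint and let $y=\gamma_u(t_0-s)$.

By Lemma \ref{lem:corner}, $[p,y]$ passes within $r/3$ of $q'$, hence within $r$ of $\gamma_v(T)$. Its initial vector $v'$ therefore satisfies $\angle(v,v')\leq\arcsin(r/T)\leq2r/T$. Its length lies in $[1,2T]$. The triangle $pq'y$ has angle at most $\epsilon$ at $y$, and $g_{t_0-s}u\in D_0$, so the final vector of $[p,y]$ lies in $D$. Thus $v'\in A_p(2T)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Transitivity of the group $H$}\label{sec:trans}

\subsection{The pinched case}

Assume $-\Lambda^2\leq K\leq-\lambda^2<0$. For $v\in S_p$ and $e\perp v$, let $J$ be the continuous normal field along $\gamma_v$ with
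\[J(0)=(U(v)+U(-v))^{-1}e,\]
satisfying $J'=-U(g_tv)J$ for $t>0$ and $J'=U(-g_tv)J$ for $t<0$. By (F2) it is a Jacobi field on each half line, and
\begin{equation}\label{eq:green}
J'(0^-)-J'(0^+)=e,\qquad |J(t)|\leq\frac{|e|}{2\lambda}\exp(-\lambda|t|).
\end{equation}
Define a skew endomorphism of $T_pM$, continuous in $(v,e)$, by
\[B_v(e)=\int_{-\infty}^{\infty}P_t^{-1}R(\dot\gamma_v,J)P_t\,dt.\]
This describes, along $S_p$, the known dynamical connection given by Brin's stable and unstable holonomies (see \cite{Br,CL}). We need only the formula.

\begin{lemma}\label{lem:B}
$B_v(e)v=e$, and the compression of $B_v(e)$ to $v^\perp$ has operator norm at most $\theta|e|$, where $\theta=\frac23(\Lambda^2/\lambda^2-1)$.
\end{lemma}

\begin{proof}
The first claim follows from $R(\dot\gamma_v,J)\dot\gamma_v=J''$ and (\ref{eq:green}).

For the second we recall Berger's inequality and its proof (see \cite[Lemma 3.7]{BoK}). Subtract from $\langle R(x,y)z,w\rangle$ the tensor of constant curvature $-(\Lambda^2+\lambda^2)/2$, and call the result $R_0$. With $\kappa=(\Lambda^2-\lambda^2)/2$, the symmetric form $R_0(\cdot,y,y,\cdot)$ has norm at most $\kappa|y|^2$. The Bianchi identity gives
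\[6R_0(x,y,z,w)=\sum_\pm\pm\big[R_0(x,y\pm z,y\pm z,w)-R_0(y,x\pm z,x\pm z,w)\big].\]
Hence $|R_0|\leq 8\kappa/6=\frac23(\Lambda^2-\lambda^2)$ on unit vectors. For $z,w\perp\dot\gamma_v$ the constant curvature part of $\langle R(\dot\gamma_v,J)z,w\rangle$ vanishes. Finally, $\int|J|\leq|e|/\lambda^2$ by (\ref{eq:green}).
\end{proof}

By (F1) and Fubini's theorem, there is a point $p$ such that the set $G$ of vectors in $S_p$ with both half orbits dense has full measure in $S_p$. Note that $G=-G\subset\mathcal O$. We take $v_0\in G$.

\begin{lemma}\label{lem:ode}
$\Pi|_G$ extends to an even $C^1$ map $\bar\Pi$ on $S_p$ with
\[d\bar\Pi_v(e)=B_v(e)\cdot\bar\Pi(v).\]
\end{lemma}

\begin{proof}
For $v,v'\in G$, both $v$ and $-v'$ lie in $A_p(T)$ for large $T$. So Lemma \ref{lem:compare} shows that $\Pi|_G$ is Lipschitz. Its Lipschitz extension $\bar\Pi$ is even, and agrees with $\Pi$ on the open set $\mathcal O\cap S_p$. A Lipschitz map whose derivative agrees almost everywhere with a continuous function is $C^1$. It therefore suffices to prove the formula for $v\in G$.

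Let $Y(t)$ be the covariant derivative of $\Pi$ at $g_tv$ in the direction with horizontal part $J(t)$ and vertical part $J'(t)$. On each half line, $J$ comes from a variation through unit speed geodesics, and $\Pi$ is parallel along each of these. Commuting the two covariant derivatives gives
\[Y'=R(\dot\gamma_v,J)\cdot\Pi\qquad(t\neq0).\]
Since $J$ and $J'$ decay, $Y(t)\to0$ as $t\to\pm\infty$ through times with $g_tv\in D$. Integrating over both half lines,
\[B_v(e)\cdot\Pi(v)=Y(0^-)-Y(0^+)=d\Pi_v(e).\qedhere\]
\end{proof}

The next proof shares with \cite{BK} the idea of comparing holonomy with that of hyperbolic space, but needs only a weak estimate.

\begin{prop}\label{prop:pinched}
If $\lambda^2/\Lambda^2>2/5$, then $H$ is transitive on the unit sphere of $v_0^\perp$.
\end{prop}

\begin{proof}
The hypothesis says that $\theta<1$. For a unit vector $e\perp v_0$, let $\rho_s$ be the rotation through angle $s$ in the plane of $v_0$ and $e$. Then $c(s)=\rho_sv_0$ runs from $v_0$ to $-v_0$ for $s\in[0,\pi]$. By Lemma \ref{lem:B},
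\[b(s)=\rho_s^{-1}B_{c(s)}(c'(s))\rho_s-\rho_s^{-1}\rho_s'\]
is skew, kills $v_0$ and has norm at most $\theta$. Solve $k'=bk$, $k(0)=I$ in $SO(v_0^\perp)$ and put $k_e=k(\pi)$. This rotation is continuous in $e$. It moves each unit vector through an angle at most $\pi\theta<\pi$, so $I+k_e$ is invertible.

Lemma \ref{lem:ode} gives $\bar\Pi(c(s))=\rho_sk(s)\cdot\Pi(v_0)$. Now $\bar\Pi$ is even, and $\rho_\pi$ acts on $v_0^\perp$ as the reflection $r_ew=w-2\langle w,e\rangle e$. Hence $r_ek_e\in H$, and so
\[h_e=-r_ek_e\in H.\]

A vector $w$ is fixed by $h_e$ exactly when $(I+k_e)w=2\langle w,e\rangle e$. So every fixed vector is a multiple of $w_e=(I+k_e)^{-1}e$. From $|e-w_e|=|k_ew_e|=|w_e|$ we get $\langle w_e,e\rangle=1/2$. This shows that $w_e$ is indeed fixed. It also shows that the map $e\mapsto w_e/|w_e|$ of the unit sphere is homotopic to the identity, hence onto. Thus every line in $v_0^\perp$ is the fixed space of an element of $H$.

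Let $f$ be a smooth $H$-invariant function on the unit sphere. Its gradient at $w$ is orthogonal to $w$ and is fixed by every element of $H$ that fixes $w$. So the gradient vanishes and $f$ is constant. Smooth invariant functions separate the orbits of a compact group, so there is only one orbit.
\end{proof}

\subsection{The odd dimensional case}

\begin{prop}\label{prop:odd}
If $n$ is odd and the regular points are dense, then $H$ is transitive on the unit sphere of $v_0^\perp$.
\end{prop}

\begin{proof}
Fix a regular point $p$, and let $C$ be the constant of Lemma \ref{lem:compare}. The admissible pairs at $p$ form a compact submanifold $\Sigma\cong O(n)/H$ of a Euclidean space, and the first coordinate makes it a fiber bundle over $S_p$. We claim that this bundle has a continuous section.

Take $r$ small, then $T$ large, and put $\epsilon=2r/T$. By Lemma \ref{lem:net}, $A=A_p(2T)$ is $\epsilon$-dense in $S_p$. Suppose $v,v'\in A$ are within $4\epsilon$ of each other, and choose $v''\in A$ within $\epsilon$ of $-v$. Applying Lemma \ref{lem:compare} to $v,v''$ and to $v',v''$ gives
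\[|\Pi(v)-\Pi(v')|\leq C\cdot6\epsilon\cdot2T=24Cr.\]
Let $\{\phi_i\}$ be a partition of unity subordinate to $2\epsilon$-balls about points $v_i\in A$. The continuous map
\[u\longmapsto\Big(u,\sum_i\phi_i(u)\Pi(v_i)\Big)\]
stays within $24Cr+2\epsilon$ of $\Sigma$. Since $C$ does not depend on $r$, for small $r$ we may compose with the nearest point projection to $\Sigma$. The result covers a map of $S_p$ close to the identity, and homotopy lifting gives a section $v\mapsto(v,\bar\Pi(v))$.

The rest is the argument of Brin and Gromov \cite{BG}. The isometries $v_0^\perp\to v^\perp$ carrying $\Pi(v_0)$ to $\bar\Pi(v)$ form a principal $H$-bundle over $S_p$. Choose sections $F_+$ and $F_-$ over the closed upper and lower hemispheres, and a unit vector $w\in v_0^\perp$. On the equator, $F_-^{-1}F_+w$ takes values in the orbit $Hw$. If this orbit misses a point of the unit sphere, the map is null-homotopic in that sphere. It then extends to a sphere-valued map $\psi$ on the lower hemisphere. The fields $F_+w$ and $F_-\psi$ fit together to a unit tangent field on the even dimensional sphere $S_p$, which is impossible.
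\end{proof}

\subsection{Dimension three}

In dimension 3 a local computation shows that the extra hypothesis is automatic. For related results without curvature bounds, see Lin \cite{Lin}.

\begin{lemma}\label{lem:three}
If $n=3$ and every geodesic has a distinguished field, then the regular points are dense.
\end{lemma}

\begin{proof}
We have $a>0$, since otherwise $K\leq0$ would make the distinguished fields parallel Jacobi fields. Suppose that geodesics of higher rank fill an open set $W$, which we shrink as needed.

Let $\beta$ be the quadratic form with $\beta(\nu)=K(\nu^\perp)+a^2$ for unit $\nu$. On $W$ its largest eigenvalue is $a^2$. Each plane $v^\perp$ contains a null vector of $\beta$, namely the normal to a distinguished plane through $v$. So the middle eigenvalue is $0$. We may assume that $\beta$ has constant rank, and then $\beta(\nu)=\langle\nu,Z_1\rangle\langle\nu,Z_2\rangle$ for smooth nonvanishing fields $Z_1,Z_2$.

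Along each $\gamma_v$ there is a parallel unit normal $\nu(t)$ with $\beta(\nu(t))=0$. One of the factors $\langle\nu,Z_i\rangle$ has zeros accumulating at $t=0$, so $v$, $Z_i$ and $\nabla_vZ_i$ all lie in $\nu(0)^\perp$. Hence the product of the two polynomials $v\mapsto\det(v,Z_i,\nabla_vZ_i)$ is zero, and at each point one of them is zero. After shrinking $W$, one index $i$ works at every point.

For $Z=Z_i/|Z_i|$ this means that $\nabla_ZZ=0$ and that $\nabla Z$ is scalar on $Z^\perp$. So locally $Z=\partial_t$ and the metric is $dt^2+f(t,x)^2g$, where $g$ is a metric on a surface and $f(0,x)=1$. Planes containing $Z$ have curvature $-a^2$, so $\beta$ vanishes on $Z^\perp$ and $f=\cosh at+\varphi(x)\sinh at$. By the Gauss and Codazzi equations,
\[\beta(Z)=\frac{K_g-\Delta_g\log f+a^2(1-\varphi^2)}{f^2},\qquad\big|\beta(Z,\cdot)|_{Z^\perp}\big|=\frac{a|d\varphi|_g}{f^3}.\]
For fixed $x$ these are rational functions of $e^{at}$. At one end at least of the $t$-axis, $|f|$ grows like $e^{a|t|}$, and there both functions tend to $0$. So the rational function $\det(\beta-a^2I)$ tends to $-a^6$. But it vanishes on an interval, a contradiction.
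\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem 1]
Lemma \ref{lem:three} reduces case (c) to case (b). The group $H$ is transitive by Proposition \ref{prop:pinched} in case (a) and by Proposition \ref{prop:odd} in case (b). Lemma \ref{lem:reduction} then gives $K\equiv-a^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusion}\label{sec:conclusion}

We end with the case left out, in which $n\geq5$ is odd and geodesics of higher rank fill an open set. Our proof then fails in two places. Lemma \ref{lem:net} no longer lets us take $r$ small, and there may be no regular point at which to apply Lemma \ref{lem:compare}. What is missing is a continuous section of $\Sigma$ over a single tangent sphere; the rest of the proof would be unchanged.

The corresponding step in \cite{Co} is the construction of a subbundle of the frame bundle (Section 3.3 of the arXiv version). It invokes a theorem on compact group actions, which produces a bundle over the orbit space. To identify that space topologically with $T^1M$, one needs the orbits to vary continuously with the base vector, including at vectors of higher rank. We have not been able to extract this continuity from the argument given there, and so could not adapt that argument to the remaining case. We know of no counterexample to the statement.

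\end{document}
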